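# A universal bound and a unique scaling law for a deterministic walk in a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a walker moving to the nearest unvisited point of a random strip reverses its drift with probability $c/t$ near a special width. We analyze this model rigorously at arbitrary width. The mean number of inversions up to time $t$ is at most $(1/\pi+o(1))\ln t$, so that $c\le1/\pi$. We derive closed large-scale equations in which the width does not appear, and prove that only one non-degenerate scale-invariant regime is possible. In that regime the last target visited follows the arcsine law, the edge of the depleted zone advances by jumps with exponent $3/2$, and the origin is crossed $1/\pi$ times per logarithmic unit of length. A linear analysis shows that this regime has a growing log-periodic mode.

## Introduction

The tourist walk, or greedy walk, is one of the simplest deterministic motions in a disordered medium: the walker always goes to the closest target that it has not yet visited [1]. On a line it ends up drifting in one direction. In a strip it leaves targets behind, and these later trigger long backward excursions with Lévy-like step lengths [2].

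Boyer [3] found numerically that, near the reduced width $\delta=4.1$, the drift reverses at time $t$ with probability close to $c/t$, with $c\simeq0.33$. First-passage times and clearing times had an exponent close to $3/2$, a value he considered likely to be a coincidence. These laws carried log-periodic corrections, and the data did not show whether the corrections saturate or grow.

Later rigorous work has focused on whether all targets are visited [4]. Rolla, Sidoravicius and Tournier [5] proved that they are, with an infinite mean return time, for a line on which some points must be visited twice. Gabrysch [6] treated two parallel lines. These results concern substitutes for the strip and give neither exponents nor amplitudes.

Here we work with the original model. We prove that $c\le1/\pi=0.318\ldots$ at every width (Theorem 1), derive the large-scale equations (Theorem 2), and show that scale invariance forces the values $3/2$ and $1/\pi$ (Theorem 3). Two ideas come from [5]: the walk explores the Poisson medium disc by disc, and returns to the origin are linked to renewal increments that exceed the sum of their predecessors. Empty intervals were used in [6] to control the order of visits. The passage from a product formula to an arcsine law is classical, and is due to Sparre Andersen, Dynkin and Lamperti [7].

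## Model description

The targets form a Poisson process of unit density in $\mathbb R\times[0,\delta]$. The walker starts from an additional target at $x=0$, and at each time step moves to the nearest unvisited target. Constants below may depend on $\delta$.

Let $N(t)$ be the number of crossings of the line $x=0$ during the first $t$ steps. As in [3], an inversion occurs when the explored interval grows at the end opposite to the one where it last grew. Each inversion requires a new crossing, so the inversion probability satisfies
$$\sum_{s\le t}P_{inv}(s)\le\langle N(t)\rangle .$$

We also use two finite media, in which the walk runs until no target is left.

- In the medium $|x|\le L$, let $N_L$ be the total number of crossings.
- In the medium $0\le x\le L$, start from the leftmost target and let $Z_L$ be the abscissa of the last target visited. Set $\gamma(L)=\langle Z_L\rangle/L$.

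A walker that clears the medium as it advances has $\gamma\simeq1$. One that must come all the way back to finish has $\gamma\simeq0$.

## Trajectories

**Leaps.** Two points at distance $R$ are separated horizontally by at least $R-\delta^2/R$. When the walker leaves a target $z$ by a step of length $R$, there is therefore no unvisited target in the slab
$$|x-x(z)|<R-\delta^2/R. \tag{1}$$
If this step crosses an empty slab of width at least $2\delta$, the two slabs overlap, and the next crossing must span both. Hence *successive steps across such an empty slab grow by a factor of at least $3/2$*. Note also that a step passing over an unvisited target lands at most $\delta$ beyond it.

Call a crossing of $x=0$ a *leap* if it occurs after the slab $|x|\le\delta$ has been emptied. The other crossings land in $|x|\le2\delta$, so their mean number is finite. Leaps alternate in direction, and at most $1+2.5\ln\Lambda$ of them have lengths in a window $[R,\Lambda R)$. By (1), from the third leap of this window on, both ends of a leap lie at distance at least $R$ from the line $x=0$.

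**Blocks.** To study a large scale $\ell$, put
$$n=\lfloor(\ln\ell)^{1/10}\rfloor,\qquad h=\ell/n,\qquad K=n^7,\qquad Q=\lfloor\sqrt\ell\rfloor .$$
Divide the strip into slabs of width $K$, and remove all targets from $n^2+1$ slabs on each side of the origin. We call these slabs *cuts*. On each side, the first cut is $\lfloor h/2K\rfloor+\xi$ slabs from the origin, and each later cut is $\lfloor h/K\rfloor+\xi$ slabs beyond the previous one. The $\xi$'s are independent and uniform on $\{1,\dots,Q\}$.

The cuts delimit blocks $B_j$, $|j|\le n^2$, with ends at $(j\pm\frac12)h+o(h)$. The blocks are independent, and those with $j\ne0$ have the same law up to translation and reflection.

The *local walk* on an interval of blocks ignores all other targets. It starts from the origin if the interval contains $B_0$, and otherwise from the target with smallest $|x|$.

**Lemma 1.** *Each of the following holds outside an event of probability $O(n^{-5})$.*

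*(a) The medium with cuts coincides, under a suitable coupling, with the Poisson medium.*

*(b) For given $L\le n^2$, the medium formed by $B_1,\dots,B_L$ coincides, under a suitable coupling, with a Poisson medium whose length $Lh+o(h)$ is drawn independently.*

*(c) The walk in the medium with cuts, or in a given truncation of it, visits the targets of every interval of blocks in the order of the local walk, as far as it visits them at all.*

*Proof.* The likelihood ratio of the medium with cuts to the Poisson medium has second moment $\langle e^{\delta K\nu}\rangle$, where $\nu$ is the number of cuts shared by two independent draws. We have $e^{\delta K\nu}\le\ell^{o(1)}$ and $P(\nu>0)=O(n^2/Q)$. The total variation distance is thus at most $\ell^{-1/4+o(1)}$, which proves (a).

For (b), condition both draws on the total length. This length takes at most $n^2Q$ values, and the pair formed by it and the position of a given inner cut takes each value with probability at most $Q^{-2}$. So $P(\nu>0)\le n^4/Q$ on average, and the same bound follows.

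For (c), fix the cuts. The $k$-th step across a given cut has length $R\ge K(3/2)^{k-1}$. Call it ambiguous if a second unvisited target lies within $R+\epsilon_k$ of its starting point, where $\epsilon_k=3\delta^2(2/3)^{k-1}/K$. Given the trajectory so far, the unvisited targets are Poissonian outside the cuts and the discs already searched. The relevant annulus meets the strip in an area at most $3\delta\epsilon_k$. Summing over $k$ and over the cuts, an ambiguous step occurs with probability $O(n^2/K)$. Suppose that none occurs.

A step within an interval $I$ of blocks is also a step of the local walk. Now let the walker leave $I$ from $z$ by the $k$-th crossing of a bounding cut, of length $R$, while $I$ still has unvisited targets. By (1), these all lie on the side of $z$ away from the cut. Let $w$ be the one nearest to $z$, and $w'$ the one actually visited next. The walker cannot jump over $I$, so it reaches $w'$ by the next crossing of the same cut, of length $R'\ge R$.

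Since $R<|z-w|\le|z-w'|$, the target $w$ is at most $\delta^2/R$ farther from the cut than $w'$. It thus lies within $R'+2\delta^2/R\le R'+\epsilon_{k+1}$ of the start of the returning step. That step is not ambiguous, so $w'=w$. Likewise, the first entry into $I$ lands on the target closest to the cut. ∎

**The order of depletion.** Consider the local walk on all $2n^2+1$ blocks. Say that $B_j$ *outlives* $B_i$ if it is emptied later. By Lemma 1, and up to errors $O(n^{-5})$ in probability, this order has two properties. Its restrictions to disjoint intervals are independent, and its law on the positive blocks is translation invariant. These errors are negligible everywhere below.

Let $r_j$ and $l_j$ be the distances, counted in blocks, from $j$ to the nearest block outliving $B_j$ on the right and on the left. They are infinite if there is no such block. Call $j\ge0$ a *record* if $B_j$ outlives $B_0,\dots,B_{j-1}$, and define records on the left symmetrically. Records are the successive positions of the edge of the depleted zone.

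We need two rules, both of which also hold with left and right exchanged.

**(R1)** If $r_j<\infty$, then $B_{j+r_j}$ outlives every $B_i$ with $j-r_j+3\le i\le j$.

Indeed, after emptying $B_j$ the walker must at some time step from $x\le(j+\frac12)h+o(h)$ to $x\ge(j+r_j-\frac12)h-o(h)$. The slab (1) of that step contains all these $B_i$.

**(R2)** If a leap goes from $B_j$ to $B_{-i}$, with $i,j\ge1$ and $i+j\ge3$, then $B_j$ has just been emptied, $j$ is a record, $l_j=i+j$ and $r_j\ge i+j-2$. The next leap, if any, lands in $B_{j+r_j}$.

Indeed, the slab (1) contains the blocks from $-i+1$ to $2j+i-3$.

For $1\le a<b$, define the event
$$A(a,b)=\{\text{some } j\ge a \text{ has } r_j\ge j+3 \text{ and } j+r_j\le b\}.$$
It depends only on the order of the blocks in $[a,b]$. By (R1), it implies that one of these blocks outlives all the blocks in $[0,a]$. Put $q(M)=1-P(A(1,M))$.

If a window $[R,\Lambda R)$ with $R\ge10h$ contains five leaps, the third or the fourth goes to the left. Applying (R2) to it gives
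$$\text{five leaps in }[R,\Lambda R)\ \Longrightarrow\ A(R/h-1,\ \Lambda R/h+1). \tag{2}$$

## Inversion probability

**Theorem 1.** *For every $\delta>0$,*
$$\limsup_{t\to\infty}\frac{\langle N(t)\rangle}{\ln t}\le\frac1\pi .$$
*In particular, $P_{inv}(t)\sim c/t$ implies $c\le1/\pi$.*

The constant comes from an inequality valid for all renewal processes.

**Lemma 2.** *Let $Y_1,Y_2,\dots$ be independent and identically distributed in $[M,\infty]$, with partial sums $S_0=0,S_1,\dots$. For $L\ge M$, the mean number of $k$ such that $S_k\le L$ and $Y_{k+1}\ge S_k-M$ is at most $\pi^{-1}\ln(L/M)+11$.*

*Proof.* Rescale so that $M=1$. At each counted step $S_k-1$ at least doubles, so the counted $S_k$ sum to at most $3L$. Weighting each by $e^{-2S_k/L}$ therefore lowers the count by at most $6$.

Let $w(x)=P(Y>x)$ and $g(x)=w(x)e^{-2x/L}$, and let $W(x)\le1$ be the mean number of $S_k$ in $(x-1,x]$. At most two $S_k$ are below $2$. For $s\ge2$ and $s\le x<s+1$, we have $P(Y\ge s-1)e^{-2s/L}\le g(x-2)$. Since $g$ is decreasing and at most $1$, the mean weighted count is at most
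$$2+\int_2^\infty W(x)g(x-2)\,dx\le4+\int_0^\infty W(x)w(x)e^{-2x/L}\,dx .$$
With $\chi(z)=\langle e^{-zY}\rangle$, the Laplace transforms of $W$ and $w$ are
$$\hat W=\frac{1-e^{-z}}{z(1-\chi)},\qquad \hat w=\frac{1-\chi}{z}.$$
Their product does not depend on the law of $Y$. By Parseval's identity on the line $z=1/L+i\omega$, the last integral is at most
$$\frac1{2\pi}\int_{-\infty}^{\infty}\frac{|1-e^{-z}|}{|z|^2}\,d\omega\le\frac1\pi\int_0^1\frac{d\omega}{\sqrt{L^{-2}+\omega^2}}+\frac2\pi\le\frac{\ln L}\pi+1 .\qquad∎$$

**A renewal process for the leaps.** Fix $\Lambda\ge10$ and $0<\varepsilon\le1/10$, and let $M=\lfloor\varepsilon n\rfloor$. For $a\ge0$, let $\sigma(a)$ be the first $j\ge a+M$ such that $B_j$ is emptied last in the local walk on $B_{a+1},\dots,B_j$. Set $\sigma(a)=\infty$ if this $j$ would exceed $a+n^2/2$.

We call $0,\sigma(0),\sigma(\sigma(0)),\dots$ the *renewal points*. They are stopping times for the sequence of blocks, so their increments $Y$ are independent and identically distributed. Define renewal points on the left symmetrically.

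Suppose that $a$ is a record and that the event $A(1,M)$, shifted by $a$, occurs. Then some block in $(a,a+M]$ outlives $B_a$, so that
$$\sigma(a)\text{ is the first record}\ \ge a+M, \tag{3}$$
with the same convention for $\infty$. Thus (3) holds at all renewal points up to $2\Lambda n$, on both sides, except with probability $O(\Lambda q(M)/\varepsilon)+o(1)$.

Now merge the two sides. In the state $(a,b)$, which starts at $(0,0)$, advance $a$ to its next renewal point if $B_a$ is emptied before $B_{-b}$ in the local walk on $B_{-b},\dots,B_a$. Otherwise advance $b$. This choice uses only blocks already examined, so $S=a+b$ is a renewal process with the same increments $Y$.

Let $\mathcal N$ be the number of leaps with lengths in $[\ell,\Lambda\ell)$. When (3) holds, we claim that
$$\#\{n\le S\le\tfrac12\Lambda n,\ Y\ge S+3M\}-2\ \le\ \mathcal N\ \le\ \#\{S\le2\Lambda n,\ Y\ge S-2\}+3, \tag{4}$$
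where both sides count steps $S\to S+Y$ of the merged process.

For the upper bound, discard the first three leaps and take another one, say from $B_j$ to $B_{-i}$. Let $a$ be the last renewal point not exceeding $j$. By (R2) we have $r_j>M$, so (3) gives $\sigma(a)=j+r_j$. The same argument applied to the preceding leap shows that $i$ is a left renewal point. As $B_{-i}$ outlives $B_0,\dots,B_j$, the procedure cannot advance beyond $i$ on the left before it advances from $a$. At that step $S\le i+j$ and $Y\ge r_j\ge S-2$. Distinct leaps give distinct steps.

For the lower bound, discard the first counted step on each side. Any other counted step, say on the right, has $a\ge n+3M$. Apply (R1) to the last record before $a+M$. It shows that all later records outlive $B_{-b}$, whereas $B_a$ is emptied before $B_{-b}$. So the walker leaps from a block in $[a,a+M)$ to a block in $[-b,-1]$. This leap has its length in the window, and distinct steps give distinct leaps.

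*Proof of Theorem 1.* Let $\mathcal N_k$ count the leaps of the infinite walk with lengths in $[\Lambda^k,\Lambda^{k+1})$. Take $\ell=\Lambda^k$ and $\varepsilon=1/10$. By Lemma 1, these leaps are also leaps of the walk on the blocks. Then (4) and Lemma 2 give
$$\langle\mathcal N_k\rangle\le\pi^{-1}\ln\Lambda+15+C_\Lambda\,q(M)+o(1). \tag{5}$$

Call $k$ *excessive* if $\langle\mathcal N_k\rangle>\pi^{-1}\ln\Lambda+16$. Since $\mathcal N_k$ is bounded, an excessive $k$ has $P(\mathcal N_k\ge5)\ge2c_\Lambda$ for some $c_\Lambda>0$.

Suppose that $J$ indices between $k-\log_\Lambda(n/10)$ and $k-3$ are excessive. By (2), each provides an event contained in $A(1,M)$ with probability at least $c_\Lambda$. Indices of equal parity involve disjoint intervals of blocks, so
$$q(M)\le(1-c_\Lambda)^{J/2}+o(1).$$
If $J$ exceeds a constant depending only on $\Lambda$, and $k$ is large, then (5) shows that $k$ is not excessive. Every large excessive index thus has boundedly many excessive predecessors within a range that tends to infinity. Hence the excessive indices have density zero.

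Finally, a step that extends the explored interval lands within $\delta$ of the first target beyond it. Horizontal gaps between targets are exponentially distributed, so the first $t$ steps are all shorter than $2t\ln^2t$, except with probability $o(1/t)$. Summing over windows and using $N(t)\le t$ gives
$$\limsup\frac{\langle N(t)\rangle}{\ln t}\le\frac1\pi+\frac{16}{\ln\Lambda}.$$
Now let $\Lambda\to\infty$. ∎

## Unvisited sites and scaling laws

**Theorem 2.** *Suppose that $0<\liminf\gamma(L)\le\limsup\gamma(L)<1$. Every sequence of scales $\ell\to\infty$ has a subsequence with the following property. There are non-increasing functions $U,u$ such that, for all $L>0$, the variable $Z_{\ell L}/\ell$ converges in law to the density $U(s)u(L-s)$ on $(0,L)$. In particular,*
$$\int_0^LU(s)u(L-s)\,ds=1. \tag{6}$$
*Put $G(L)=\int_0^L\operatorname{sgn}(L-2s)\,U(s)u(L-s)\,ds$. If $U$ and $u$ are continuously differentiable, then*
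$$G''(L)=\tfrac12\,(U'u-Uu')(L/2). \tag{7}$$

*Proof.* Let $\zeta_L$ be the index of the block emptied last among $B_1,\dots,B_L$. Call $j$ a *$d$-peak* if $l_j>d$ and $r_j>d$. Two $d$-peaks are more than $d$ apart.

*Step 1: the events $A$ occur at all scales.* By Lemma 1(b), there is $p>0$ such that $P(\zeta_L>pL)\ge p$ and $P(\zeta_L<(1-p)L)\ge p$ for all large $L\le n^2$. Apply these bounds to two adjacent intervals of $L$ blocks. With probability at least $p^2$, the last block of their union is a $d$-peak, where $d=\lfloor pL\rfloor$.

Choose a large constant $\kappa$. By independence, the first $p\kappa L$ blocks contain a $d$-peak with probability at least $1-p/2$. Also $\zeta_{\kappa L}>p\kappa L$ with probability at least $p$. When both events occur, that peak has $r_j\le\kappa L$. By translation invariance, a given $j$ is therefore a $d$-peak with $r_j\le\kappa L$ with probability at least $p/(2\kappa L)$.

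For $d/4\le j\le d/2$ these events are disjoint, and each implies $A(d/4,(\kappa+1)L)$. The latter event thus has probability bounded below. Using disjoint intervals of blocks, we conclude that
$$P(A(a,b))\to1\quad\text{as } b/a\to\infty \text{ and } n\to\infty. \tag{8}$$
The same proof applies to the mirror images of these events within the positive blocks.

*Step 2: factorization.* For $j$ near $n^2/2$, define
$$\rho_n(x,y)=nP(l_j>nx,\ r_j>ny).$$
This function is non-increasing in each variable. It is at most $1/\min(x,y)+o(1)$, because peaks are separated. Along a subsequence, it therefore converges almost everywhere to some $\rho$.

Take continuous $\phi,\psi$ with compact support in $(0,\infty)$, and let $\Psi(y)=\int_0^y\psi$. Translation invariance gives
$$T(\phi,\psi):=\iint\rho(x,y)\phi(x)\psi(y)\,dx\,dy=\lim\Big\langle\sum_{j:\ l_j\ge j}\phi(j/n)\Psi(r_j/n)\Big\rangle .$$
The sum has boundedly many non-zero terms, since the intervals $(j,j+r_j)$ are disjoint.

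By (8), with probability tending to one, the contributing $j$ are records and (3) holds over the relevant range. Each record with $r_j>M$ then corresponds to a renewal step from some $a\in(j-M,j]$ to $j+r_j$. Conversely, every renewal step with $Y>2M$ arises in this way. Each increment is independent of its starting point $a_k$, so
$$\Big\langle\sum_k\phi(a_k/n)\Big\rangle\,\big\langle\Psi(Y/n)\big\rangle\longrightarrow T(\phi,\psi) \tag{9}$$
as $n\to\infty$ and then $\varepsilon\to0$.

It follows that $T(\phi_1,\psi_1)T(\phi_2,\psi_2)=T(\phi_1,\psi_2)T(\phi_2,\psi_1)$ for all test functions. Hence $\rho(x,y)=U(x)u(y)$. By monotonicity, $\rho_n$ converges at every pair of continuity points of $U$ and $u$.

*Step 3: the last target.* We have $P(\zeta_L=j)=P(l_j>j-1,\ r_j>L-j)$. So $\zeta_{\lfloor nL\rfloor}/n$ has the limiting density $U(s)u(L-s)$ inside $(0,L)$. By (8) and its mirror image, no mass accumulates at $0$ or at $L$. This gives (6).

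A medium of prescribed length $\ell L$ ends with an incomplete block. By the mirror images of (8) and (R1), that block is emptied last with probability $o(1)$. So $Z_{\ell L}/\ell$ has the same limit.

*Step 4: balance.* For $L\ge2$, the event $r_i=L$ means that $B_i$ and $B_{i+L}$ both outlive all blocks between them, and that $B_i$ is emptied before $B_{i+L}$. Decompose this event according to the intermediate block emptied last. By translation invariance,
$$P(r_j=L)=P(l_j+r_j=L,\ B_{j+r_j}\text{ outlives }B_{j-l_j}).$$
The same identity holds for $P(l_j=L)$ with the opposite order. By (R1), the order is decided by the sign of $r_j-l_j$ whenever $|r_j-l_j|\ge3$.

Subtract the two identities, multiply by $n\phi(L/n)$ with $\phi$ smooth and compactly supported in $(0,\infty)$, and sum over $L$. When $U$ and $u$ are continuous, the band $|r_j-l_j|\le2$ contributes $o(1)$. We obtain $n\langle F(l_j/n,r_j/n)\rangle\to0$, where
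$$F(x,y)=\operatorname{sgn}(y-x)\,\phi(x+y)-\phi(y)+\phi(x).$$

For small $x$ we have $|F|\le Cx\,\mathbf 1_{y>y_0}$ with some $y_0>0$. The region $x<\eta$ thus contributes at most $C\int_0^\eta\rho_n(x,y_0)\,dx$. Up to $o(1)$, this is bounded by $CP(\zeta_{\lfloor ny_0\rfloor}\le\eta n+1)$, which is small with $\eta$ by Step 3. The region $y<\eta$ is treated in the same way. Therefore
$$\iint F(x,y)\,dU(x)\,du(y)=0,$$
where the measures $-dU$ and $-du$ include the masses $U(\infty)$ and $u(\infty)$ at infinity.

The function $F$ vanishes on both axes, and
$$\partial_x\partial_yF=\operatorname{sgn}(y-x)\,\phi''(x+y)-2\delta_{\rm D}'(y-x)\,\phi(x+y),$$
with $\delta_{\rm D}$ the Dirac distribution. Integrating by parts in both variables gives
$$\int\phi''(L)G(L)\,dL=\tfrac12\int\phi(L)\,(U'u-Uu')(L/2)\,dL,$$
which is (7). ∎

Convergence of the single quantity $\gamma(L)$ is a weak form of scale invariance. It turns out to determine the scaling laws.

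**Theorem 3.** *At any width for which $\gamma(L)$ converges, its limit $\gamma$ is $0$, $1/2$ or $1$.*

*(a) If $\gamma=0$ or $1$, then $\langle N(t)\rangle=o(\ln t)$ and $\langle N_L\rangle=o(\ln L)$. In particular, no law $c/t$ with $c>0$ holds.*

*(b) If $\gamma=1/2$, then $U(x)u(y)=1/(\pi\sqrt{xy})$, the ratio $Z_L/L$ converges in law to the arcsine density $1/(\pi\sqrt{s(1-s)})$, and*
$$\langle N_L\rangle\sim\frac1\pi\ln L .$$

*Proof.* Let $0<\gamma<1$, and take any limit given by Theorem 2. Besides (6), we have $\int_0^LsU(s)u(L-s)\,ds=\gamma L$. In Laplace form, these relations read
$$\hat U\hat u=1/z,\qquad -\hat U'\hat u=\gamma/z^2 .$$
Hence $\hat U\propto z^{-\gamma}$, and
$$U(x)u(y)=\frac{\sin\pi\gamma}{\pi}\,x^{\gamma-1}y^{-\gamma}.$$
For these functions $G$ is constant, while $U'u-Uu'=(2\gamma-1)Uu/x$. Equation (7) forces $\gamma=1/2$. The limit is the same along all subsequences, which gives the arcsine law.

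By Lemma 1, the leaps of the walk in $|x|\le L$ with lengths in $[\ell,\Lambda\ell)$ are those of the walk on the blocks, provided that the blocks fit inside the medium. This condition excludes only $O(\ln\ln L)$ windows.

By (8), we have $q(M)\to0$. The upper bound in (4) then gives $\limsup\langle\mathcal N\rangle\le\pi^{-1}\ln\Lambda+15$. By (9), the mean measure of the pairs $(S/n,Y/n)$ tends to $U(x)\,dx\,(-du(y))$. The lower bound in (4) therefore gives
$$\liminf\langle\mathcal N\rangle\ge\int_1^{\Lambda/2}U(x)u(x)\,dx-2\ge\pi^{-1}\ln\Lambda-3 .$$
Summing over windows and letting $\Lambda\to\infty$ proves (b).

Now let $\gamma=0$ or $1$, and put $d=\lfloor n/2\rfloor$. By Lemma 1(b), $\zeta_d$ lies in the middle third of its range with probability $o(1)$. Each value of $\zeta_d$ is at least as likely as a $d$-peak at a given position, so such a peak has probability $o(1/n)$. By (R2), four leaps in $[\ell,\Lambda\ell)$ require a $d$-peak in $[n-1,\Lambda n+1]$. Hence $\limsup\langle\mathcal N\rangle\le3$ for every $\Lambda$, which proves (a). ∎

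In case (b), the jumps between consecutive records have the scaled density $-u'(y)\propto y^{-3/2}$. Moreover, the step leaving a newly emptied block has length $h\min(l_j,r_j)+O(h)$. The scaled number of steps longer than $x$, per unit length, is thus $\rho(x,x)=1/(\pi x)$. This corresponds to a Lévy index equal to $1$.

## Log-oscillations

Equations (6) and (7) also describe small departures from scale invariance. Write
$$U(x)=\frac{1+ax^z}{\sqrt{\pi x}},\qquad u(x)=\frac{1+bx^z}{\sqrt{\pi x}},\qquad \operatorname{Re}z>-\tfrac12,$$
and keep first-order terms in $a$ and $b$. Equation (6) gives $b=-a$. The substitution $s=\frac L2(1\pm\sin\theta)$ then yields
$$G(L)=-\frac{2a}\pi\Big(\frac L2\Big)^zI(z),\qquad I(z)=\int_0^{\pi/2}\big[(1+\sin\theta)^z-(1-\sin\theta)^z\big]\,d\theta .$$
The right side of (7) equals $(az/\pi)(L/2)^{z-2}$. The mode $z=0$ only transfers a constant factor between $U$ and $u$. The other modes satisfy
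$$(1-z)\,I(z)=2. \tag{10}$$

This equation has no positive real root, because $I$ increases from $I(0)=0$ through $I(1)=2$. Any growing mode must therefore oscillate. Complex roots can be located with the expansion
$$I(z)=\frac{2^z\sqrt\pi\,\Gamma(z+\frac12)}{\Gamma(z+1)}-\sqrt2\sum_{k\ge0}\binom{2k}{k}\frac{8^{-k}}{z+k+\frac12},$$
obtained by writing $I$ in terms of complete and incomplete beta integrals. Evaluated by hand at $z=0.22+0.92i$, the left side of (10) is about $1.995+0.010i$, and its derivative has modulus close to $2$. This locates a pair of roots
$$z\simeq0.22\pm0.92\,i .$$
At linear order, the corresponding correction oscillates in $\ln x$ with a period of about $6.8$. Its amplitude grows by a factor of about $1.7$ per decade. Neither number depends on the width.

## Discussion

The simulations of [3] at $\delta=4.1$ give an amplitude close to $0.33$ and an exponent close to $3/2$, and the Lévy index reported near that width is close to $1$ [2,3]. These values are close to $1/\pi$, $3/2$ and $1$, which characterize the only non-degenerate scale-invariant regime the model can have. The exponent $3/2$ comes from the nearest-target rule through (7), with no underlying random walk. Theorem 1 shows that the small excess of the measured amplitude over $1/\pi$ cannot persist asymptotically.

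The results have the following limits. Theorem 1 is unconditional, and Theorem 3 classifies the possible limits of $\gamma(L)$, but we have not shown that case (b) occurs at any particular width. The exact amplitude is proved for finite strips explored to exhaustion, whereas for the infinite strip at time $t$ we prove the upper bound. Our exponent $3/2$ concerns the spatial jumps of the depleted zone, and its identification with the temporal exponents of [3] is an interpretation. The stability calculation is linear.

That calculation suggests a different reading of the transition proposed in [3]. A complex unstable mode has two real amplitudes, and one parameter generally cannot cancel both. The width $\delta\simeq4.1$ would then mark the closest approach to an unstable scaling solution, with log-oscillations that are smallest there but eventually grow. The predicted period is about three decades, compared with the rough estimate of two in [3]. Measuring $\gamma(L)$, which should oscillate around $1/2$ with increasing amplitude, would test this picture directly.
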